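\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Sharp failure of the operatorwise BPB property]{Sharp constants for the failure of the operatorwise Bishop--Phelps--Bollob\'as property}
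\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be real or complex Banach spaces of dimension at least two. We find norm attaining norm-one operators $T_k\colon X\longrightarrow Y$ and unit vectors $x_k$ such that
$$
\|T_kx_k\|\longrightarrow 1\quad\text{and}\quad \dist\bigl(x_k,\{x\in X\colon \|T_kx\|=\|x\|=1\}\bigr)\geq\delta,
$$
where $\delta>0$ is an absolute constant. Dantas, Kadets, Kim, Lee and Mart\'in had treated real spaces, with a distance depending on the spaces. We show that the best constant for real spaces is $1$, and that $\delta=0.65$ works for all complex spaces. The exact threshold is $\sqrt{2-2/\sqrt3}$ for complex pairs in which at least one space is infinite-dimensional, and it is $\sqrt2$, over either field, when both are.
\end{abstract}

\maketitle

\section{Introduction}

All spaces are Banach spaces over $\K=\R$ or $\CC$, and $\TT$ is the set of scalars of modulus one. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$, and $\mathcal L(X,Y)$ for the bounded linear operators from $X$ to $Y$. The \emph{norming set} of $T\in\mathcal L(X,Y)$ is
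$$
M(T):=\{x\in S_X\colon \|Tx\|=\|T\|\},
$$
and $T$ is \emph{norm attaining} when $M(T)\neq\emptyset$. Bishop and Phelps \cite{BP} proved that norm attaining functionals are dense in $X^*$. Bollob\'as \cite{Bol} added that a functional and a point which almost norms it can be approximated together by a functional and a point which norms it exactly. The corresponding statement for operators is the \emph{Bishop--Phelps--Bollob\'as property} of Acosta, Aron, Garc\'ia and Maestre \cite{AAGM}; see the survey \cite{DGMR}. We deal with the variant in which only the point is allowed to move.

\begin{definition}[\cite{D}]
The pair $(X,Y)$ has \emph{property (P2)} if for each $\eps>0$ there is $\eta(\eps)>0$ such that $\dist(x,M(T))<\eps$ for all $x\in S_X$ and all norm-one $T\in\mathcal L(X,Y)$ with $\|Tx\|>1-\eta(\eps)$.
\end{definition}

Kim and Lee \cite{KL} showed that property (P2) for $(X,\K)$ is equivalent to the uniform convexity of $X$, and Dantas \cite{D} found many classical pairs without the property. Dantas, Kadets, Kim, Lee and Mart\'in \cite[Theorem 1]{DKKLM} then proved that every pair of \emph{real} spaces of dimension at least two fails it. Their proof follows arcs of the unit circle of a normed plane and uses the Day--Nordlander theorems. It does not apply to complex scalars, and it gives no estimate of the values of $\eps$ for which $\eta(\eps)$ does not exist. To measure these values we use the following terminology.

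\begin{definition}
The pair $(X,Y)$ \emph{fails (P2) at level $\delta$} if there are norm attaining norm-one operators $T_k\in\mathcal L(X,Y)$ and points $x_k\in S_X$ such that
$$
\|T_kx_k\|\longrightarrow1\qquad\text{and}\qquad \dist(x_k,M(T_k))\geq\delta\quad(k\in\N).
$$
The failure occurs \emph{at a single point} if the sequence $(x_k)$ can be taken constant. We denote by $\Delta(X,Y)$ the supremum of the levels at which $(X,Y)$ fails (P2).
\end{definition}

Thus no $\eta(\eps)$ exists when $\eps<\Delta(X,Y)$. Our purpose is to bound $\Delta(X,Y)$ from below by an absolute constant for all real or complex spaces of dimension at least two. We obtain the best constant for real spaces, for complex pairs containing an infinite-dimensional space, and for pairs of infinite-dimensional spaces. For complex pairs in which both spaces are finite-dimensional our estimates do not meet: the best constant lies between $0.65$ and $0.92$.

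Let us indicate the origin of the tools. The passage to a quotient of $X$ and a subspace of $Y$, and the use of rank-one perturbations to shrink a norming set, are taken from \cite{DKKLM}. For real planes we use a contraction of maximal determinant, a classical object \cite{Lewis,GLMP}. Its norming set is known to span the domain; see \cite{AP,AC} for the related positive John position, which \cite{AC} applies to norming vectors over both fields. What we need is a lower bound for the distance between norming vectors. For complex spaces we obtain it from a John-type decomposition, produced by a fixed point argument, and from Welch's inequality \cite{W}. The estimate for real spaces of large dimension builds on Gromov's topological approach to almost circular sections, reported in \cite{M}. Borsuk--Ulam theorems and trigonometric moments are also combined in \cite{ABF}.

\section{The Result}

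\begin{theorem}\label{main}
Let $X$ and $Y$ be Banach spaces over $\K$ of dimension at least $2$. Then $(X,Y)$ fails property (P2). More precisely:
\begin{itemize}
\item[(a)] If $\K=\R$, then $(X,Y)$ fails (P2) at level $1$.
\item[(b)] If $\K=\CC$, then $\Delta(X,Y)\geq\sqrt{1-1/\sqrt3}=0.650\ldots$
\item[(c)] If $\K=\CC$ and one of the two spaces is infinite-dimensional or is a Hilbert space, then $\Delta(X,Y)\geq\sqrt{2-2/\sqrt3}=0.919\ldots$
\item[(d)] If both spaces are infinite-dimensional, then $\Delta(X,Y)\geq\sqrt2$.
\item[(e)] If $\K=\R$ and both spaces have dimension at least $n\geq 3$, then $\Delta(X,Y)\geq\sqrt2-6/n$.
\end{itemize}
The constants in \textup{(a)}, \textup{(c)} and \textup{(d)} are best possible. If $X$ is reflexive, then the failure in \textup{(a)}, and the failure at each level below the constants in \textup{(b)--(e)}, occur at a single point. For \textup{(a)} and \textup{(b)} this remains true whenever $X$ has a proximinal subspace of codimension two.
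\end{theorem}

The theorem of \cite{DKKLM} is also phrased with a single point. The reduction to a two-dimensional quotient given there transfers the failure of (P2) in general, and it transfers the point when unit vectors of the quotient lift to unit vectors. This is the proximinality assumption above, and we make no claim about single points without it.

The proof consists of several steps. The first one allows us to work in finite dimension. For $g\in X^*$ and $y\in Y$, we denote by $g\otimes y$ the operator $x\longmapsto g(x)y$.

\begin{proposition}\label{reduction}
Let $X$ and $Y$ be nonzero Banach spaces.
\begin{itemize}
\item[(i)] Let $F$ be a closed subspace of $Y$ and let $Q\colon X\longrightarrow E=X/Z$ be the quotient map, where $Z$ is proximinal, that is, $Q(B_X)=B_E$. If $(E,F)$ fails (P2) at level $\delta$ at a single point, then so does $(X,Y)$.
\item[(ii)] If $X$ is not reflexive, then $\Delta(X,Y)\geq\sqrt2$.
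\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $T_k$ and $e\in S_E$ witness the failure, and take $x_0\in S_X$ with $Qx_0=e$. The operators $T_kQ$ have norm one, attain it, and satisfy $\|T_kQx_0\|\longrightarrow1$. If $z\in M(T_kQ)$, then $Qz\in M(T_k)$, so $\|x_0-z\|\geq\|e-Qz\|\geq\delta$.

(ii) Uniformly non-square spaces are reflexive \cite{J}. We apply this to the real space underlying $X$: for $0<t<1/2$ there are $x,y\in S_X$ with $\|x\pm y\|>2-t^2$. Let $f,g\in S_{X^*}$ norm $x+y$ and $x-y$, respectively. Then $f(x)$, $f(y)$, $g(x)$ and $-g(y)$ all have real part greater than $1-t^2$. Evaluation at $y$ gives $\|f-tg\|\geq1+t-2t^2$. By the Bishop--Phelps theorem, there is a norm attaining functional $h$ with $\|h-(f-tg)\|<t^2$. If $z\in S_X$ and $h(z)=\|h\|$, then
$$
\re f(z)-t\re g(z)\geq1+t-4t^2,
$$
so $\re f(z)\geq1-4t^2$ and $-\re g(z)\geq1-4t$. Therefore $f(x)$, $g(x)$, $f(z)$ and $-g(z)$ tend to $1$ as $t\to0$, uniformly in $z$. Testing with $f$ and $g$, we get
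$$
\|x-\theta z\|\geq\max\{|1-\theta|,|1+\theta|\}-o(1)\geq\sqrt2-o(1)\qquad(\theta\in\TT).
$$
Thus $\dist(x,M(h))\geq\sqrt2-o(1)$, while $|h(x)|/\|h\|\longrightarrow1$. It remains to consider the operators $\|h\|^{-1}h\otimes y_0$ with $y_0\in S_Y$.
\end{proof}

From now on, $E$ and $F$ are finite-dimensional. We use the pseudometric
$$
\rho(x,z):=\min_{\theta\in\TT}\|x-\theta z\|\qquad(x,z\in E).
$$
For $0\neq T\in\mathcal L(E,F)$, let $M_0(T)$ be the set of those $x\in S_E$ with the following property: for every $\eta>0$ there is an operator $S\neq0$ such that $\|S-T\|<\eta$ and $\rho(z,x)<\eta$ for all $z\in M(S)$. The next result reduces our problem to finding two distant norming vectors of one operator.

\begin{proposition}\label{isolate}
Let $0\neq T\in\mathcal L(E,F)$.
\begin{itemize}
\item[(i)] $M_0(T)\subset M(T)$. If $T_k\to T$, $x_k\to x$ and $x_k\in M_0(T_k)$, then $x\in M_0(T)$.
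\item[(ii)] Every extreme point of $B_E$ which lies in $M(T)$ belongs to $M_0(T)$. In particular, $M_0(T)\neq\emptyset$.
\item[(iii)] If $x_0\in M(T)$ and $x_1\in M_0(T)$, then $(E,F)$ fails (P2) at the single point $x_0$ at every level $\delta<\rho(x_0,x_1)$. If $x_1$ is an exposed point of $B_E$, then $\delta=\rho(x_0,x_1)$ is also allowed.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Norming sets are $\TT$-invariant. So for $x\in M_0(T)$ there are $S_k\to T$ and $z_k\in M(S_k)$ with $z_k\to x$, and then $\|Tx\|=\lim\|S_k\|=\|T\|$. The second assertion follows from the triangle inequality.

(ii) Suppose that $x\in M(T)$, $g\in E^*$, $g(x)>0$ and $t>0$, and put $S_t:=T+t\,g\otimes Tx$. For $z\in M(S_t)$ we have
$$
(1+tg(x))\|T\|=\|S_tx\|\leq\|S_tz\|\leq(1+t|g(z)|)\|T\|,
$$
and so
\begin{equation}\label{slice}
|g(z)|\geq g(x)\qquad(z\in M(S_t)).
\end{equation}
Now let $x$ be extreme and $0<\eta<1$. The set $K:=\conv\{z\in B_E\colon\rho(z,x)\geq\eta\}$ is compact and absolutely convex, and it does not contain $x$. Choose $g$ with $g(x)>\max_K|g|$. By \eqref{slice}, $\rho(z,x)<\eta$ on $M(S_t)$ for every $t>0$. Hence $x\in M_0(T)$. Finally, the convex function $\|T(\cdot)\|$ attains its maximum on $B_E$ at an extreme point.

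(iii) Take $S_k\to T$ such that $\rho(z,x_1)<\rho(x_0,x_1)-\delta$ on $M(S_k)$. Then $\dist(x_0,M(S_k))\geq\delta$ and $\|S_kx_0\|/\|S_k\|\longrightarrow1$. If $g\in S_{E^*}$ exposes $x_1$, we use $S_k:=T+k^{-1}g\otimes Tx_1$, for which $M(S_k)=\TT x_1$ by \eqref{slice}.
\end{proof}

We can now deal with real planes.

\begin{proposition}\label{real}
If $E$ and $F$ are two-dimensional real spaces, then $(E,F)$ fails (P2) at level $1$ at a single point.
\end{proposition}

\begin{proof}
Fix bases of $E$ and $F$, and let $T$ maximize $|\det T|$ on the unit ball of $\mathcal L(E,F)$. Then $T$ is invertible and $\|T\|=1$. We call $(x,f)$ a \emph{contact pair} if $x\in S_E$, $f=T^*y^*$ for some $y^*\in S_{F^*}$, and $f(x)=1$. The points which occur in contact pairs are exactly those of $M(T)$.

\smallskip
\noindent\emph{Claim. If $S\in\mathcal L(E,E)$ has eigenvalues $1$ and $-1$, then $f(Sx)\leq0$ for some contact pair $(x,f)$.}

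Indeed, $\det(\Id-tS)=1-t^2$. For $0<t<1$, maximality gives $\|T(\Id-tS)\|\geq\sqrt{1-t^2}\geq1-t^2$. So there are $x_t\in S_E$ and $y_t^*\in S_{F^*}$ with
$$
y_t^*(Tx_t)-t\,y_t^*(TSx_t)\geq1-t^2.
$$
It follows that $y_t^*(TSx_t)\leq t$, and that $y_t^*(Tx_t)\longrightarrow1$ as $t\to0$. A cluster point of $(x_t,T^*y_t^*)$ proves the claim.

\smallskip
If $M(T)$ consisted of two points $\pm x$, an operator $S$ as above with $Sx=x$ would contradict the claim. So $M(T)$ spans $E$. Choose $u,v\in M(T)$ maximizing $|\det(u,v)|$. We may assume that $u$ and $v$ are extreme points of $B_E$. To see this, write $u$ as a convex combination of extreme points with positive weights. These points lie in $M(T)$, and one of them can replace $u$ because $|\det(\cdot,v)|$ is convex. Then do the same with $v$.

If $\rho(u,v)>1$, Proposition \ref{isolate} finishes the proof. Otherwise, changing the sign of $v$ if necessary, we have $\|u-v\|\leq1$. Let us show that
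\begin{equation}\label{third}
u-v\in M(T).
\end{equation}
Apply the claim to the operator which interchanges $u$ and $v$. For the resulting contact pair write $x=\alpha u+\beta v$, $a=f(u)$ and $b=f(v)$, so that
$$
a\alpha+b\beta=1\qquad\text{and}\qquad a\beta+b\alpha\leq0.
$$
We have $|a|,|b|\leq1$, and $|\alpha|,|\beta|\leq1$ by the choice of $u$ and $v$. Hence $a\alpha$ and $b\beta$ are nonnegative. If $ab>0$, then $ab(a\beta+b\alpha)=a^2(b\beta)+b^2(a\alpha)>0$, which is impossible. Thus $ab\leq0$ and
$$
1\geq\|u-v\|\geq\|T(u-v)\|\geq|a-b|=|a|+|b|\geq a\alpha+b\beta=1.
$$
This proves \eqref{third}.

Comparing the determinants of a point of $M(T)$ against $u$, $v$ and $u-v$ with $\det(u,v)$, we obtain
$$
M(T)\subset H:=\{\alpha u+\beta v\colon|\alpha|,|\beta|,|\alpha+\beta|\leq1\}=\conv\{\pm u,\pm v,\pm(u-v)\}\subset B_E.
$$
Each vertex of the hexagon $H$ is an extreme point of $B_E$: if it is the midpoint of two points of $B_E$, then both lie in $M(T)$, hence in $H$, and so they coincide.

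Take a contact pair $(u,g)$ and consider the face $G:=\{z\in B_E\colon g(z)=1\}$. Since $G\subset M(T)\subset H\subset B_E$, the set $G$ is a vertex or a side of $H$.

\smallskip
\noindent\emph{Case 1:} $G=\{u\}$. Then $u$ is exposed, $\|u-v\|=1$ and $\|u+v\|\geq2-\|u-v\|=1$. We apply Proposition \ref{isolate} with $x_0=v$ and $x_1=u$.

\smallskip
\noindent\emph{Case 2:} $G$ is a side $[p,q]$ of $H$. Then $x_0:=(p+q)/2$ belongs to $M(T)$. The point $x_1:=q-p$ is a vertex of $H$, so it belongs to $M_0(T)$. The points $x_0\pm x_1$ lie on the line $\{g=1\}$ but outside $G$, hence outside $B_E$. Thus $\rho(x_0,x_1)>1$, and Proposition \ref{isolate} applies again.
\end{proof}

The sign argument behind \eqref{third} is not available for complex scalars, so we turn to a fixed point method. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product of $\K^n$, and $\widehat p:=p/|p|$ for $p\neq0$. The identity $|p-q|^2=(|p|-|q|)^2+|p||q||\widehat p-\widehat q|^2$ shows that
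\begin{equation}\label{radial}
|p-q|\geq r\,|\widehat p-\widehat q|\qquad\text{whenever }|p|,|q|\geq r>0.
\end{equation}
Let $\mathcal D_n$ be the compact convex set of self-adjoint positive semidefinite $n\times n$ matrices over $\K$ with trace one.

\begin{proposition}\label{fixed}
Let $n\geq2$. Suppose that $\Gamma$ assigns to each $A\in\mathcal D_n$ a nonempty set of Euclidean unit vectors contained in the range of $A$, and that the graph of $\Gamma$ is closed. Then there are $A\in\mathcal D_n$ and $u,v\in\Gamma(A)$ such that
$$
|u-\theta v|\geq\delta_n:=\sqrt{2-\frac{2}{\sqrt{n+1}}}\qquad(\theta\in\TT).
$$
\end{proposition}

\begin{proof}
For $A,R\in\mathcal D_n$, let $\Phi(A):=\conv\{uu^*\colon u\in\Gamma(A)\}$, and let $\Psi(R)$ be the set of minimizers of $B\longmapsto\tr(RB)$ on $\mathcal D_n$. Both maps have nonempty compact convex values in $\mathcal D_n$ and closed graphs (for $\Phi$, use Carath\'eodory's theorem). Kakutani's fixed point theorem, applied to $(A,R)\longmapsto\Psi(R)\times\Phi(A)$, gives $A$ and $R$ with $A\in\Psi(R)$ and $R\in\Phi(A)$. If $\lambda$ is the least eigenvalue of $R$, these two conditions yield
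$$
\ran R\subset\ran A\subset\ker(R-\lambda\Id).
$$
An eigenvector for the greatest eigenvalue of $R$ lies in $\ran R$, so that eigenvalue equals $\lambda$. Therefore $R=\Id/n$.

The rest is the usual proof of Welch's inequality. The real affine dimension of $\mathcal D_n$ is at most $n^2-1$, so we may write $\Id/n=\sum_{i=1}^{n^2}c_iu_iu_i^*$ with $u_i\in\Gamma(A)$, $c_i\geq0$ and $\sum c_i=1$. Put $s:=\min_{i\neq j}|\langle u_i,u_j\rangle|^2$. Taking the trace of the square, we get
$$
\frac1n=\sum_{i,j}c_ic_j|\langle u_i,u_j\rangle|^2\geq s+(1-s)\sum_ic_i^2\geq s+\frac{1-s}{n^2}.
$$
Hence $s\leq1/(n+1)$, and a pair at which this minimum is attained is as required.
\end{proof}

For an $n$-dimensional space $E$, we denote by $d_E$ its Banach--Mazur distance to $\ell_2^n$.

\begin{proposition}\label{euclid}
Let $E$ and $F$ be real or complex spaces of dimension $n\geq2$. Then there are $0\neq T\in\mathcal L(E,F)$ and $x_0,x_1\in M_0(T)$ such that
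$$
\rho(x_0,x_1)\geq\max\left\{\frac{\delta_n}{d_F},\ \frac{\delta_n-2\sqrt{2-2/d_E}}{d_E}\right\}.
$$
\end{proposition}

\begin{proof}
Identify both spaces with $\K^n$ in such a way that
$$
|x|\leq\|x\|_E\leq d_E|x|\qquad\text{and}\qquad|y|/d_F\leq\|y\|_F\leq|y|.
$$
Each $A\in\mathcal D_n$ is then a nonzero operator from $E$ to $F$, whose norm we denote by $\|A\|$. It is enough to obtain each of the two bounds separately. Both maps $\Gamma$ below have nonempty values and closed graphs, by Proposition \ref{isolate} and compactness.

First let $\Gamma(A):=\{\widehat{Ax}\colon x\in M_0(A)\}$. Proposition \ref{fixed} gives $A$ and $x_0,x_1\in M_0(A)$ such that the vectors $y_j:=Ax_j/\|A\|$ satisfy $|\widehat y_0-\theta\widehat y_1|\geq\delta_n$ for all $\theta\in\TT$. Since $|y_j|\geq\|y_j\|_F=1$, it follows from \eqref{radial} that
$$
\|x_0-\theta x_1\|_E\geq\|y_0-\theta y_1\|_F\geq|y_0-\theta y_1|/d_F\geq\delta_n/d_F.
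$$

Next let $\Gamma(A)$ consist of the vectors $\widehat{Ab}$, where the functional $\langle\cdot,b\rangle$ belongs to $S_{F^*}$ and $\langle Ax,b\rangle=\|A\|$ for some $x\in M_0(A)$. For such $x$ and $b$, we have $\langle x,Ab\rangle=\|A\|$ because $A$ is self-adjoint. Also,
$$
|\langle z,Ab\rangle|\leq\|Az\|_F\leq d_E\|A\||z|\qquad(z\in\K^n).
$$
So $0<|Ab|\leq d_E\|A\|$. As $|x|\leq1$, we get $\langle\widehat x,\widehat{Ab}\rangle\geq1/d_E$, that is, $|\widehat x-\widehat{Ab}|\leq\sqrt{2-2/d_E}$. Proposition \ref{fixed} now gives $A$ and $x_0,x_1\in M_0(A)$ with
$$
|\widehat x_0-\theta\widehat x_1|\geq\delta_n-2\sqrt{2-2/d_E}\qquad(\theta\in\TT).
$$
Since $|x_j|\geq1/d_E$ and $\|\cdot\|_E\geq|\cdot|$, the second bound follows from \eqref{radial}.
\end{proof}

Proposition \ref{euclid} is most useful when one of the spaces is almost Euclidean. For real spaces of large dimension no such assumption is needed. We look for an operator of rank two which factors through an almost Euclidean quotient of $E$ and whose norming vectors are well spread in that quotient.

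\begin{proposition}\label{rate}
Let $E$ and $F$ be real spaces of dimension $n\geq3$. Then there are $0\neq T\in\mathcal L(E,F)$ and $x_0,x_1\in M_0(T)$ such that $\rho(x_0,x_1)\geq\sqrt2-6/n$.
\end{proposition}

\begin{proof}
Put $m:=\lfloor n/2\rfloor$ and $k:=n-1-m$. Then $m,k\geq1$, and both $m+1$ and $k+1$ are at least $n/2$. Identify $E$ and $F$ with $\R^n$ as vector spaces. For $w=a+ib$ in the unit sphere $S^{2n-1}$ of $\CC^n$, define $A_w\colon E\longrightarrow\CC$ and $T_w\colon E\longrightarrow F$ by
$$
A_wx:=\langle x,a\rangle+i\langle x,b\rangle,\qquad T_wx:=\re\bigl(\overline{A_wx}\,w\bigr)=\langle x,a\rangle a+\langle x,b\rangle b.
$$
Then $T_w\neq0$, and for complex $\theta$ of modulus one we have $A_{\theta w}=\theta A_w$ and $T_{\theta w}=T_w$. Consider the support function of $K_w:=A_w(B_E)$ and its even Fourier coefficients:
$$
h_w(\varphi):=\max_{z\in K_w}\re(e^{-i\varphi}z),\qquad c_j(w):=\frac1{2\pi}\int_0^{2\pi}h_w(\varphi)e^{2ij\varphi}\,d\varphi.
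$$
For $x\in M(T_w)$ we have $A_wx\neq0$, and we put $\zeta_w(x):=(A_wx/|A_wx|)^2$. Finally, let
$$
\Gamma(w):=\bigl\{\bigl(c_1(w),\dots,c_m(w),\zeta_w(x),\dots,\zeta_w(x)^k\bigr)\colon x\in M_0(T_w)\bigr\}\subset\CC^m\times\CC^k.
$$
This map has nonempty values and a compact graph. Moreover, $\Gamma(\theta w)=U_\theta\Gamma(w)$, where the unitary operator $U_\theta$ multiplies the $j$th coordinate of each factor by $\theta^{2j}$.

\smallskip
\noindent\emph{Step 1: there is $w$ with $0\in\conv\Gamma(w)$.} Otherwise, all the convex sets
$$
C(w):=\{\xi\in\CC^{n-1}\colon\re\langle\xi,\gamma\rangle>0\text{ for every }\gamma\in\Gamma(w)\}
$$
are nonempty. For each $\xi$ the set $\{w\colon\xi\in C(w)\}$ is open, so a partition of unity gives a continuous map $\psi$ with $\psi(w)\in C(w)$. Fix a prime $p>2n$. Replacing $\psi(w)$ by $p^{-1}\sum_{\theta^p=1}U_\theta^{-1}\psi(\theta w)$, which still lies in $C(w)$, we make $\psi$ equivariant for the group of $p$th roots of unity. Then $\psi/|\psi|$ is an equivariant map from $S^{2n-1}$ to $S^{2n-3}$, and the group acts freely on both spheres. This contradicts the Borsuk--Ulam theorem for finite groups \cite{Dold}, which says that an equivariant map $S^r\longrightarrow S^s$ for free actions of a nontrivial finite group can exist only if $r\leq s$. We fix such a $w$ and omit it from the notation.

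\smallskip
\noindent\emph{Step 2: $K$ is almost a disc.} The function $h$ is $\pi$-periodic, $c_0>0$, and $c_1=\dots=c_m=0$. As for every planar support function, the distribution $h+h''$ is a positive measure. Hence $(4j^2-1)|c_j|\leq c_0$ for $j\geq1$, and
$$
\|h-c_0\|_\infty\leq2c_0\sum_{j>m}\frac1{4j^2-1}=\frac{c_0}{2m+1}.
$$
So $K$ lies between two discs centered at $0$ with radii $r<R$, where $r/R=m/(m+1)$. In particular, $|Az|\leq R\|z\|$ for all $z\in E$. If $x\in M(T)$, then $|Ax|\geq r$. Indeed, otherwise $Az=tAx$ for some $z\in B_E$ and $t>1$, which gives $\|Tz\|=t\|T\|$.

\smallskip
\noindent\emph{Step 3: two norming vectors have almost orthogonal images.} By Step 1, there is a finitely supported probability measure on $\zeta(M_0(T))$ whose moments of orders $1,\dots,k$ vanish. Fix $x_0\in M_0(T)$, and let $\mu$ be the image of this measure under the rotation $z\longmapsto-z/\zeta(x_0)$. The same moments vanish for $\mu$. Put $s_j:=\sin\frac{j\pi}{k+1}$ and $P(z):=\sum_{j=1}^ks_jz^j$. Since $s_0=s_{k+1}=0$, we have
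$$
\int(\re z)|P(z)|^2\,d\mu=\sum_{j=1}^ks_j\,\frac{s_{j-1}+s_{j+1}}2=\cos\frac{\pi}{k+1}\,\sum_{j=1}^ks_j^2=\cos\frac{\pi}{k+1}\int|P|^2\,d\mu,
$$
and the last integral is positive. So some point of the support of $\mu$ has real part at least $\cos\frac\pi{k+1}$. That is, there is $x_1\in M_0(T)$ such that $\zeta(x_1)$ is within angle $\pi/(k+1)$ of $-\zeta(x_0)$. Then $\widehat{Ax_1}$ is within distance $\pi/(2k+2)$ of one of the points $\pm i\widehat{Ax_0}$. By Step 2 and \eqref{radial},
$$
\|x_0\pm x_1\|\geq\frac{|Ax_0\pm Ax_1|}{R}\geq\frac m{m+1}\Bigl(\sqrt2-\frac\pi{2k+2}\Bigr)\geq\sqrt2-\frac{2\sqrt2+\pi}{n}.
$$
As $2\sqrt2+\pi<6$, the proof is complete.
\end{proof}

Our last step provides the extremal pairs. In $\R^2$, consider the $N=3$ vectors
$$
u_j:=\bigl(\cos(j\pi/3),\sin(j\pi/3)\bigr)\quad(j=1,2,3),
$$
and put $\kappa:=1/2$. In $\CC^2$, consider the $N=4$ vectors
$$
u_j:=\bigl(1/\sqrt3,\sqrt{2/3}\,e^{2\pi ij/3}\bigr)\quad(j=1,2,3),\qquad u_4:=(1,0),
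$$
and put $\kappa:=1/\sqrt3$. These are the standard maximal equiangular systems in dimension two. In both cases, $|u_j|=1$, $|\langle u_j,u_l\rangle|=\kappa$ for $j\neq l$, and $\sum_ju_ju_j^*=\frac N2\Id$. Let $Y_\K$ be $\K^2$ with the norm $\|y\|:=\max_j|\langle y,u_j\rangle|$. The unit ball of $Y_\R$ is a regular hexagon.

\begin{proposition}\label{sharp}
Let $H$ be a Hilbert space over $\K$, let $T\in\mathcal L(H,Y_\K)$ have norm one, and let $x\in S_H$ satisfy $\|Tx\|>1-\eta$, where $0<\eta<1$. Then
$$
\dist(x,M(T))^2\leq2-2\kappa+4\sqrt{2\eta}.
$$
\end{proposition}

\begin{proof}
Let $T^*\colon\ell_2^2\longrightarrow H$ be the Hilbert space adjoint, and put $h_j:=T^*u_j$ and $G:=TT^*$. Then $\|Tz\|=\max_j|\langle z,h_j\rangle|$, so $\max_j\|h_j\|=1$. Since $\frac N2\tr G=\sum_j\|h_j\|^2\leq N$ and $G$ is a positive semidefinite $2\times2$ matrix, we have $\det G\leq1$.

Choose $j$ with $|\langle x,h_j\rangle|>1-\eta$ and $l$ with $\|h_l\|=1$. Then $\TT h_l\subset M(T)$. The Gram determinant of $h_j$ and $h_l$ is
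$$
\|h_j\|^2-|\langle h_j,h_l\rangle|^2=\bigl(1-|\langle u_j,u_l\rangle|^2\bigr)\det G\leq1-\kappa^2.
$$
Hence $|\langle h_j,h_l\rangle|^2\geq\kappa^2-2\eta$, and so $|\langle h_j,h_l\rangle|\geq\kappa-\sqrt{2\eta}$. Moreover, $\|x-\theta h_j\|\leq\sqrt{2\eta}$ for a suitable $\theta\in\TT$. Thus $|\langle x,h_l\rangle|\geq\kappa-2\sqrt{2\eta}$. The result follows because $\dist(x,\TT h_l)^2=2-2|\langle x,h_l\rangle|$.
\end{proof}

In particular, for the pair $(H,Y_\K)$ a number $\eta(\eps)$ as in property (P2) does exist for every $\eps>\sqrt{2-2\kappa}$. It only remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is not reflexive, (a)--(e) follow from Proposition \ref{reduction}(ii). Suppose that $X$ is reflexive, so that all its closed subspaces are proximinal. By Proposition \ref{reduction}(i), it suffices to obtain each required level, at a single point, for some finite-dimensional quotient $E$ of $X$ and some finite-dimensional subspace $F$ of $Y$. Proposition \ref{isolate}(iii) converts the estimates of Propositions \ref{euclid} and \ref{rate} into such statements.

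For (a), take any two-dimensional $E$ and $F$ and use Proposition \ref{real}. For (b), take any two-dimensional $E$ and $F$ and use Proposition \ref{euclid}. John's theorem gives $d_F\leq\sqrt2$ (see \cite{T}), and $\delta_2/\sqrt2=\sqrt{1-1/\sqrt3}$. These two arguments only need one proximinal subspace of codimension two, which proves the last sentence of the theorem. For (e), take any $n$-dimensional $E$ and $F$ and use Proposition \ref{rate}.

For (c) and (d) we use Dvoretzky's theorem (see \cite{MS}): for every $n$, each infinite-dimensional real or complex Banach space has $n$-dimensional subspaces whose distance to $\ell_2^n$ is arbitrarily close to $1$. So, if $Y$ is infinite-dimensional, $d_F$ can be made arbitrarily close to $1$. If $X$ is infinite-dimensional, the same is true of $d_E$, because every finite-dimensional subspace of $X^*$ is the dual of a quotient of $X$. If $X$ or $Y$ is a Hilbert space, then $d_E=1$ or $d_F=1$, respectively. Proposition \ref{euclid} with $n=2$ now gives (c). Letting $n\to\infty$ gives (d), since $\delta_n\to\sqrt2$.

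Finally, (a), (c) and Proposition \ref{sharp} show that
$$
\Delta(\ell_2,Y_\R)=1\qquad\text{and}\qquad\Delta(\ell_2,Y_\CC)=\sqrt{2-2/\sqrt3}.
$$
Any two unit vectors $x,z$ of a Hilbert space satisfy $\min\{\|x-z\|,\|x+z\|\}\leq\sqrt2$. Together with (d), this gives $\Delta(\ell_2,Y)=\sqrt2$ for every infinite-dimensional $Y$. So the constants in (a), (c) and (d) cannot be increased.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAGM} M.~D. Acosta, R.~M. Aron, D.~Garc\'ia and M.~Maestre, \emph{The Bishop--Phelps--Bollob\'as theorem for operators}, J. Funct. Anal. \textbf{254} (2008), 2780--2799.

\bibitem{ABF} H.~Adams, J.~Bush and F.~Frick, \emph{Metric thickenings, Borsuk--Ulam theorems, and orbitopes}, Mathematika \textbf{66} (2020), 79--102.

\bibitem{AP} S.~Artstein-Avidan and E.~Putterman, \emph{Some new positions of maximal volume of convex bodies}, arXiv:2112.02525.

\bibitem{AC} G.~Aubrun and M.~Cavichioli, \emph{A characterization of inner product spaces via norming vectors}, arXiv:2409.12857.

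\bibitem{BP} E.~Bishop and R.~R. Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

\bibitem{Bol} B.~Bollob\'as, \emph{An extension to the theorem of Bishop and Phelps}, Bull. London Math. Soc. \textbf{2} (1970), 181--182.

\bibitem{D} S.~Dantas, \emph{Some kind of Bishop--Phelps--Bollob\'as property}, Math. Nachr. \textbf{290} (2017), 774--784.

\bibitem{DGMR} S.~Dantas, D.~Garc\'ia, M.~Maestre and \'O.~Rold\'an, \emph{The Bishop--Phelps--Bollob\'as theorem: an overview}, in: Operator and Norm Inequalities and Related Topics, Birkh\"auser, Cham, 2022, 519--576.

\bibitem{DKKLM} S.~Dantas, V.~Kadets, S.~K. Kim, H.~J. Lee and M.~Mart\'in, \emph{There is no operatorwise version of the Bishop--Phelps--Bollob\'as property}, arXiv:1810.00684.

\bibitem{Dold} A.~Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. \textbf{19} (1983), 65--69.

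\bibitem{GLMP} Y.~Gordon, A.~E. Litvak, M.~Meyer and A.~Pajor, \emph{John's decomposition in the general case and applications}, J. Differential Geom. \textbf{68} (2004), 99--119.

\bibitem{J} R.~C. James, \emph{Uniformly non-square Banach spaces}, Ann. of Math. \textbf{80} (1964), 542--550.

\bibitem{KL} S.~K. Kim and H.~J. Lee, \emph{Uniform convexity and the Bishop--Phelps--Bollob\'as property}, Canad. J. Math. \textbf{66} (2014), 373--386.

\bibitem{Lewis} D.~R. Lewis, \emph{Ellipsoids defined by Banach ideal norms}, Mathematika \textbf{26} (1979), 18--29.

\bibitem{M} V.~D. Milman, \emph{A few observations on the connections between local theory and some other fields}, in: Geometric Aspects of Functional Analysis (1986/87), Lecture Notes in Math. 1317, Springer, 1988, 283--289.

\bibitem{MS} V.~D. Milman and G.~Schechtman, \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}, Lecture Notes in Math. 1200, Springer, 1986.

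\bibitem{T} N.~Tomczak-Jaegermann, \emph{Banach--Mazur Distances and Finite-Dimensional Operator Ideals}, Longman, Harlow, 1989.

\bibitem{W} L.~R. Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\end{thebibliography}

\end{document}
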